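\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\inc}{\subseteq}
\newcommand{\length}{\lambda}
\newcommand{\dt}{\bullet}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
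\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Phantom homology in one Frobenius power]
{Phantom homology in a single Frobenius power forces regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,k)$ be an excellent local ring of characteristic $p>0$, dimension
$d$ and multiplicity $r$, and let $G_\dt$ be the minimal resolution of $k$.
Aberbach and Li proved that $R$ is regular if, for some $i>0$, every Frobenius
power $F^e(G_\dt)$ has phantom homology at the $i$th spot over the unmixed
part of $R$. We show that one Frobenius power suffices: any $e$ with
$p^e\ge (d+1)^{4(d+1)}r$ will do. The linear dependence on $r$ is optimal.
For standard graded Cohen--Macaulay rings, for hypersurfaces, and for rings of
dimension at most one, we prove that $p^e\ge r$ suffices. This bound is sharp
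in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

In what follows $(R,\m,k)$ is a Noetherian local ring of prime characteristic
$p$, and $G_\dt$ is the minimal free resolution of $k$. The letters $q=p^e$
and $q'$ are reserved for powers of $p$. On any ring of characteristic $p$ we
write $f^e$ for the $q$th power map, $F^e$ for extension of scalars along
$f^e$, and $F^e_*$ for restriction of scalars. Length is denoted by $\length$
and Hilbert--Samuel multiplicity by $\mult$. The quotient of $R$ by its
largest submodule of dimension less than $\dim R$ is denoted by $R^{eq}$. It
is unmixed, and has the same dimension and multiplicity as $R$.

A complex is \emph{phantom} at the $i$th spot if its $i$-cycles lie in the
tight closure of its $i$-boundaries. It is \emph{stably phantom} there if all
of its Frobenius powers are phantom there. Aberbach and Li
\cite[Theorem 3.1]{AL} proved that an excellent local ring $R$ is regular when
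$G_\dt\otimes_RR^{eq}$ is stably phantom at some spot $i>0$. Extending
\cite{Ab} and \cite{Li}, they deduced that regularity follows from the
vanishing of one higher Frobenius Betti number or, for excellent domains, of
one module $\Tor_i^R(k,R^+)$ with $i>0$. Here $R^+$ is the absolute integral
closure. Bhatt, Iyengar and Ma \cite[Theorem 4.13]{BIM} gave another proof of
the last criterion, and Hayashi \cite[Theorem B]{Ha} recently extended it to
general perfect and perfectoid algebras. Versions for finite length modules in
place of $k$ appear in \cite{DHN} and \cite{AS}.

In characteristic $p$, the hypotheses of all these theorems involve infinitely
many Frobenius powers, either explicitly or through a perfect algebra. When
homology actually vanishes, one power is known to be enough. This is so in
Kunz's theorem \cite{Ku} and in the tests for finite homological dimension in
\cite{KL}, \cite{DIM} and \cite{FM}. The last two papers use a single
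$q\ge\mult(R)$ over a Cohen--Macaulay ring.

Our main result is that one power is also enough for phantom homology, and
that it can be chosen knowing only the dimension and the multiplicity. We
state it here for $R^{eq}$; it is proved for every unmixed homomorphic image
of $R$.

\vspace{2.5mm}
\noindent{\bf Theorem~\ref{main}.} Let $R$ be excellent of dimension $d$, and
let $p^e\ge(d+1)^{4(d+1)}\mult(R)$. If $F^e(G_\dt)\otimes_RR^{eq}$ is phantom
at the $i$th spot for some $i>0$, then $R$ is regular.

\vspace{2.5mm}
\noindent{\bf Corollary~\ref{plus}.} Let $R$ be an excellent local domain of
dimension $d$, and let $q\ge(d+1)^{4(d+1)}\mult(R)$. If the natural map
$\Tor_i^R(k,R^{1/q})\to\Tor_i^R(k,R^+)$ is zero for some $i>0$, then $R$ is
regular.
\vspace{2.5mm}

In contrast with Kunz's theorem, a lower bound on $q$ is needed. For every $e$
there is a singular complete intersection for which $F^e(G_\dt)$ is phantom at
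all positive spots (Example~\ref{allspots}). In every dimension there are also
hypersurfaces of multiplicity $q+1$ for which $F^e(G_\dt)$ is phantom at all
odd spots (Example~\ref{oddspots}). So the bound in Theorem~\ref{main} is
optimal up to the factor depending on $d$, and the best conceivable bound is
$q\ge\mult(R)$. We do not obtain that bound for all rings, but we do obtain it
in three cases.

\vspace{2.5mm}
\noindent{\bf Theorem~\ref{sharp}.} The bound $p^e\ge\mult(R)$ suffices if $R$
is the local ring at the vertex of a standard graded Cohen--Macaulay algebra,
if $R$ is a hypersurface, or if $\dim R\le1$.
\vspace{2.5mm}

The proof in \cite{AL} passes from $k$ to arbitrary modules by mapping cones,
and that step uses stability. We argue instead by comparing two estimates for
the homology of $F^e(G_\dt)$ over an absolute integral closure. If $R$ is
singular, an element that annihilates this homology has order at least a fixed
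fraction of $q$. On the other hand, once $q$ is large relative to the
multiplicity, some element of smaller order multiplies this homology into the
span of the classes defined over $R^{eq}$. Those classes therefore cannot all
be phantom.

\section{Phantom homology over the absolute integral closure}

We refer to \cite{HH1} for tight closure and to \cite{SH} for reductions and
integral closure. For a vector or matrix $\zeta$, let $\zeta^{[q]}$ be
obtained by raising its entries to the $q$th power. For a sequence
$\x=x_1,\dots,x_d$, let $\x^n=x_1^n,\dots,x_d^n$, and let $K(\x;-)$ be the
Koszul complex. Let $(C_\dt,\partial)$ be a complex of finite free modules
over a Noetherian ring $S$. Since its $i$-cycles form a finitely generated
module, $C_\dt$ is phantom at the $i$th spot exactly when there is $c\in S$,
outside the minimal primes, such that
\begin{equation}\label{phantom}
c\,\zeta^{[q']}\in\operatorname{im}\partial_{i+1}^{[q']}
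\qquad\text{for all }\zeta\in\ker\partial_i\text{ and all }q'\gg0 .
\end{equation}
A local ring is \emph{unmixed} if all its associated primes have the same
dimension.

\begin{rmk}\label{reduce}
Let $S$ be an unmixed homomorphic image of $R$, and suppose that $R$ is
excellent or that $S$ is Cohen--Macaulay. Then $\widehat S$ is unmixed, so it
embeds in a finite free module over a Noether normalization $k[[\z]]$. Put
$R'=\widehat R\,\widehat\otimes_k\,\overline k$ and $S'=S\otimes_RR'$. Then
$S'=\widehat S\otimes_{k[[\z]]}\overline k[[\z]]$ is again unmixed. The map
$R\to R'$ is flat and its closed fiber is a field. Hence it preserves
dimensions, multiplicities, the minimal resolution of the residue field, and
condition \eqref{phantom}, and $R$ is regular if $R'$ is. In proving our
theorems we may thus assume that $R$ is complete and $k$ is algebraically
closed.
\end{rmk}

\begin{setup}\label{setup}
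Let $R$ be complete with $k$ algebraically closed, and put
$C_\dt=F^e(G_\dt)$. Let $S$ be an unmixed homomorphic image of $R$ of
dimension $d\ge1$ and multiplicity $r$. Choose a minimal reduction
$\x=x_1,\dots,x_d$ of $\m S$. Then $S$ is a finite torsion-free module of rank
$r$ over $A=k[[\x]]$. Put
\[
B=A^+,\qquad Z=S\otimes_AB .
\]
The ring $B$ is perfect. By Hochster and Huneke \cite{HH2}, every system of
parameters of a module-finite extension of $A$ inside $B$ is a regular
sequence on $B$, and $B$ is flat over $A$.

Let $\Omega$ be the fraction field of $B$. By flatness, $Z$ embeds in the
$r$-dimensional $\Omega$-algebra $S\otimes_A\Omega$. A composition series of
this algebra gives $A$-algebra maps $\tau_1,\dots,\tau_r\colon S\to B$, not
necessarily distinct. Extend them $B$-linearly to $Z$, and let
$\Delta_l=\ker(\tau_l\colon Z\to B)$. Then
\begin{equation}\label{sheets}
\Delta_1\Delta_2\cdots\Delta_r=0 .
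\end{equation}
We write $\sigma=\tau_1$ and $\Delta=\Delta_1$, and regard $B$ as an
$R$-algebra through $\sigma$. Let $D\inc B$ be the subring generated by all
the $\tau_l(S)$. It is a complete local domain, module-finite over $A$.

By a \emph{valuation on $B$} we mean a $\mathbb Q$-valued valuation $v$ of
$\Omega$ that is nonnegative on $B$. We put $v(\x)=\min_jv(x_j)$.
\end{setup}

We use the following structure theorem \cite[\S7.1 and Theorem 10.2.1]{Av}.
The Yoneda algebra $\Ext_R(k,k)$ contains elements $\alpha_1,\alpha_2,\dots$,
of nondecreasing positive degrees, such that the monomials
$\alpha_s^{a_s}\cdots\alpha_1^{a_1}$, with $a_j\le1$ when $\alpha_j$ has odd
degree, form a $k$-basis. The number of $\alpha_j$ of degree one is the
embedding dimension of $R$. If $R$ is not regular, at least one $\alpha_j$ has
degree two.

The next lemma combines this theorem with a filtration argument of the type in
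Kelly's ghost lemma \cite{Ke}. The device of passing to a quotient on which
$\m$ acts trivially is used in \cite{KL} and \cite[Theorem 2.1]{BIM}.

\begin{lemma}\label{ghost}
Suppose that $R$ is not regular and that $1\le d\le\dim R$. Let $B$ be any
$R$-algebra with a regular sequence $\z=z_1,\dots,z_d$ such that
$\m B\inc(\z)B$. If $b\in B$ annihilates $\Tor_i^R(k,B)$ for some $i\ge0$,
then $b^{d+1}\in(\z)B$.
\end{lemma}

\begin{proof}
The elements $\alpha_1,\dots,\alpha_{d+1}$ have degree one. Let $\chi$ be one
of the $\alpha_j$ of degree two, and write $i=2a+\epsilon$ with
$\epsilon\in\{0,1\}$. Then
$\chi^a\alpha_{d+1}^\epsilon\alpha_d\cdots\alpha_1\neq0$. Represent
$\alpha_1,\dots,\alpha_d$ by chain maps of $G_\dt$ of degree $-1$. It follows
that $\alpha=\alpha_d\cdots\alpha_1$ induces a nonzero map
$G_{i+d}\otimes k\to G_i\otimes k$.

Let $K=K(\z;B)$, and let $K_{\le j}$ be its subcomplex of terms of degree at
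most $j$. The $\alpha_j$ act on the complexes $G_\dt\otimes_RK_{\le j}$. Put
\[
\Phi_j=\operatorname{im}\bigl(H_{i+j}(G_\dt\otimes K_{\le j})\to
H_{i+j}(G_\dt\otimes K)\bigr).
\]
Then $\Phi_{-1}=0$ and $\Phi_d=H_{i+d}(G_\dt\otimes K)$. The module
$H_{i+j}(G_\dt\otimes K_{\le j}/K_{\le j-1})$ is a direct sum of copies of
$\Tor_i^R(k,B)$. So $b\Phi_j$ lies in the image of
$H_{i+j}(G_\dt\otimes K_{\le j-1})$, and hence
$b\alpha_l\Phi_j\inc\Phi_{j-1}$ for $1\le l\le d$. Therefore
$b^{d+1}\alpha\Phi_d=0$.

Since $K$ resolves $B/(\z)$ and $G_\dt$ is minimal, we have
$H_n(G_\dt\otimes K)=(G_n\otimes k)\otimes_kB/(\z)$, with $\alpha$ acting on
the first factor. Thus $b^{d+1}$ is zero in $B/(\z)$.
\end{proof}

We next need a Brian\c con--Skoda statement that applies to algebras over $D$.
The use of the cohomology of a blowup for such statements goes back to Lipman
and Teissier \cite{LT}; see also \cite{MMRS}.

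\begin{lemma}\label{BS}
In Setup~\ref{setup}, let $D'\inc B$ be module-finite over $A$, and let $Y$ be
the blowup of a nonzero ideal of $D'$. Let $T$ be a $D'$-algebra, and let
$\fa\inc T$ be an ideal that maps to zero in $T\otimes_{D'}\mathcal O_Y(U)$
for every affine open set $U\inc Y$. Then $\fa^d$ maps to zero in
$T\otimes_{D'}B$.
\end{lemma}

\begin{proof}
The ideal being blown up has a reduction with $d$ generators, so $Y$ has an
affine open cover $U_1,\dots,U_d$. Filter the ordered \v Cech complex
$\check C$ of this cover by the largest index occurring in a term. There are
$d$ quotients, and the $j$th is a complex of $\mathcal O_Y(U_j)$-modules.
After applying $T\Lotimes_{D'}-$, its homology is a module over
$T\otimes_{D'}\mathcal O_Y(U_j)$, so it is killed by $\fa$. Hence $\fa^d$
kills the homology of $T\Lotimes_{D'}\check C$.

By Bhatt \cite[Theorem 1.5]{Bh}, there is a finite surjection $Y'\to Y$ for
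which the map $\tau^{\ge1}R\Gamma(Y,\mathcal O_Y)\to
\tau^{\ge1}R\Gamma(Y',\mathcal O_{Y'})$ is zero in the derived category. Thus
$R\Gamma(Y,\mathcal O_Y)\to R\Gamma(Y',\mathcal O_{Y'})$ factors through
$H^0(Y',\mathcal O_{Y'})$. This ring is a module-finite extension of $D'$, so
it admits a $D'$-algebra map to $B$. Consequently the inclusion $D'\to B$
factors through $\check C$ in the derived category of $D'$. The map
$T\to T\otimes_{D'}B$ therefore factors $T$-linearly through
$H_0(T\Lotimes_{D'}\check C)$, and so it kills $\fa^d$.
\end{proof}

Part (2) of the following proposition is the first of our two estimates. For
$0\ne c\in B$, write $(c^{1/p^\infty})=\bigcup_{q'}c^{1/q'}B$.

\begin{prop}\label{order}
Assume Setup~\ref{setup}, and let $i>0$.
\begin{enumerate}
\item If $C_\dt\otimes_RS$ is phantom at the $i$th spot, then for some
$0\neq c\in B$ the ideal $(c^{1/p^\infty})$ annihilates the image of
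\[
\sigma_*\colon H_i(C_\dt\otimes_RZ)\to H_i(C_\dt\otimes_RB).
\]
\item Suppose that $R$ is not regular. If $\gamma\in B$ and $0\ne c\in B$ are
such that $\gamma\cdot(c^{1/p^\infty})$ annihilates $H_i(C_\dt\otimes_RB)$,
then every valuation $v$ on $B$ satisfies
\[
v(\gamma)\ge\frac{q}{d(d+1)}\,v(\x).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) By flatness, $H_i(C_\dt\otimes Z)=H_i(C_\dt\otimes S)\otimes_AB$. So the
image of $\sigma_*$ is spanned over $B$ by the classes of the $\sigma(\zeta)$,
where $\zeta$ is a cycle of $C_\dt\otimes S$. The kernel of $\sigma|_S$ is a
minimal prime, so the multiplier in \eqref{phantom} has a nonzero image $c$ in
$B$. Applying $\sigma$ to \eqref{phantom} and extracting $q'$th roots shows
that $c^{1/q'}\sigma(\zeta)$ is a boundary for all large $q'$.

(2) Choose $z_j\in B$ with $z_j^d=x_j^q$. Then $\z$ is a regular sequence on
$B$. We claim that $\sigma(y)^q\in(\z)B$ for all $y\in\m S$. This is a case of
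the Brian\c con--Skoda theorem for plus closure \cite{HH3}, and it also
follows from Lemma~\ref{BS}. Indeed, choose $y'\in B$ with
$(y')^d=\sigma(y)^q$, and put $D'=D[\z,y']$. Since $y$ is integral over
$(\x)$, the ideal $(\z)D'$ is a reduction of $(\z,y')D'$. The two ideals
therefore agree on the blowup of the second. Lemma~\ref{BS}, with
$T=D'/(\z)$ and $\fa=y'T$, gives the claim.

Now apply Lemma~\ref{ghost} to $B$ with the structure map $\sigma\circ f^e$.
For this structure $\Tor_i^R(k,B)$ is $H_i(C_\dt\otimes B)$. We obtain
$(\gamma c^{1/q'})^{d+1}\in(\z)B$, so that
\[
(d+1)\bigl(v(\gamma)+v(c)/q'\bigr)\ge (q/d)\,v(\x).
\]
Let $q'\to\infty$.
\end{proof}

The second estimate requires two more lemmas. The first is a length count
which produces an element of small order.

\begin{lemma}\label{count}
In Setup~\ref{setup}, let $g_1,\dots,g_d\in D[X]$ be monic of degree $r$ with
$g_j(0)=0$. Let $t>0$ be a real number and $N$ an integer with
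$N\ge d\cdot d!\,(q/t)^d\,r$. Then there are $b\in B$, polynomials
$h_1,\dots,h_d\in B[X]$, and a valuation $v$ on $B$ such that
\[
h_j(0)=b,\qquad X^Nh_j\in(g_j,\x^q)B[X],\qquad v(b)<t\,v(\x).
\]
\end{lemma}

\begin{proof}
Put $D'=D^{1/q'}$ and $M_j=D'[X]/(g_j,\x^q)$, so that
$\length_{D'}(M_j)=r\length(D'/(\x^q))$. Let $\fu_j\inc D'$ be the ideal of
constant terms of those $h\in D'[X]$ for which $X^Nh\in(g_j,\x^q)$. Then
\[
D'/\fu_j\cong M_j/\bigl(XM_j+(0:_{M_j}X^N)\bigr)\cong X^NM_j/X^{N+1}M_j .
\]
The lengths of the modules $X^aM_j/X^{a+1}M_j$ do not increase with $a$. Hence
$\length(D'/\fu_j)\le\length(M_j)/(N+1)$. Let $\fu=\bigcap_j\fu_j$, and let
$m$ be the multiplicity of the ideal $(\x)D$. As $q'\to\infty$,
\[
\length(D'/\fu)\le\frac{dr}{N+1}\,\length\bigl(D/(\x^{qq'})\bigr)
\sim\frac{dr}{N+1}\,m\,(qq')^d .
\]

Let $n=\lfloor tq'\rfloor$, and let $\fb$ be the integral closure of
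$(\x^{1/q'})^nD'$. The ring $D$ is analytically unramified, so by a theorem of
Rees \cite[Chapter 9]{SH} there is $n_0$ with
$\overline{(\x)^aD}\inc(\x)^{a-n_0}D$ for all $a\ge n_0$. Therefore
\[
\length(D'/\fb)=\length\bigl(D/\overline{(\x)^nD}\bigr)\sim m\,(tq')^d/d! .
\]
By the choice of $N$, for large $q'$ there is an element
$b\in\fu\setminus\fb$. The valuative criterion for integral dependence gives a
discrete valuation $v$, nonnegative on $D'$, with
$v(b)<(n/q')v(\x)\le t\,v(\x)$. Extend $v$ to $\Omega$.
\end{proof}

The last lemma upgrades a containment of ideals to a factorization in the
derived category. It is what allows us to avoid any Cohen--Macaulay
hypothesis. The proof uses Quillen's filtration of a simplicial resolution by
powers of the augmentation ideal \cite{Qu}. For related uses of Frobenius on
simplicial rings, see \cite{AHIY} and \cite[\S11]{BhS}.

\begin{lemma}\label{tower}
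Let $B$ be any $\mathbb F_p$-algebra, and let $Z\to B$ be a map of
$B$-algebras with kernel $\Delta$. Let $\iota\colon Z\to K$ be a map of
complexes of $Z$-modules. Suppose that the homology of $K$ lies in degrees
$0,\dots,d$ and is killed by $\Delta^n$, where $n\ge1$. If
$q\ge\binom{d+2}2n$, then the composite
\[
Z\xrightarrow{\ f^e\ }F^e_*Z\xrightarrow{\ F^e_*\iota\ }F^e_*K
\]
factors through $Z\to Z/\Delta$ in the derived category of $Z$.
\end{lemma}

\begin{proof}
Let $P_\dt\to Z$ be the standard simplicial resolution of the augmented
$B$-algebra $Z$. Each $P_s$ is a polynomial ring over $B$, its augmentation
ideal $I_s$ is generated by the variables, and $I_\dt$ resolves $\Delta$. For
$a\ge0$ let $L^a$ be the total complex of the double complex
\[
L^a_{s,t}=Z\otimes P_s^{\otimes t}\otimes I_s^a\qquad(s,t\ge0).
\]
The tensor products are over $\mathbb F_p$. The differential in $t$ is the bar
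differential, and the differential in $s$ is the alternating sum of the face
maps. Thus $L^0\supseteq L^1\supseteq\cdots$ are complexes of free
$Z$-modules, and multiplication gives an augmentation $L^0\to Z$.

For fixed $t$, the complex $L^1_{\dt,t}$ resolves
$Z\otimes Z^{\otimes t}\otimes\Delta$, by the Eilenberg--Zilber and K\"unneth
theorems. These modules form the bar resolution of $\Delta$. Hence the
augmentation gives a quasi-isomorphism $L^1\to\Delta$. Raising every tensor
factor to the $q$th power defines a $Z$-linear chain map $L^1\to F^e_*L^q$
compatible with $f^e\colon Z\to F^e_*Z$. We must show that
$\Delta\to F^e_*K$ is zero in the derived category. It therefore suffices to
show that $L^q\to Z\to K$ is zero there.

Let $M$ be a $Z$-module killed by $\Delta^n$. We claim that
\begin{equation}\label{extzero}
\Ext^j_Z(L^a,M)\to\Ext^j_Z(L^{a+(j+1)n},M)\quad\text{is zero for all }a,j\ge0.
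\end{equation}
For fixed $s$, the complex $\Hom_Z(L^a_{s,\dt},M)$ computes
$\Ext_{P_s}(I_s^a,M)$. The ideal $I_s^a$ has a graded free resolution whose
$t$th term is generated in degree $a+t$. (This is standard for finitely many
variables over $\mathbb F_p$. It holds for arbitrarily many because $\Tor$
commutes with direct limits, and over $B$ by flat base change.) So a graded
lifting of the inclusion $I_s^{a+n}\inc I_s^a$ has entries in $I_s^n$, and it
induces zero on $\Ext_{P_s}(-,M)$.

Thus $L^{a+n}\inc L^a$ induces zero on the first page of the spectral sequence
of the filtration by $s$. The induced map on $\Ext^j_Z(-,M)$ therefore raises
this filtration by one. The filtration has $j+1$ steps, which proves
\eqref{extzero}.

Now suppose that $L^a\to K$ factors through the truncation $\tau_{\ge j}K$.
The obstruction to lifting it to $\tau_{\ge j+1}K$ lies in
$\Ext^j_Z(L^a,H_j(K))$. By \eqref{extzero}, the map $L^{a+(j+1)n}\to K$
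factors through $\tau_{\ge j+1}K$. Start with $a=j=0$ and note that
$\tau_{\ge d+1}K\simeq0$. We find that $L^a\to K$ is zero for
$a\ge(1+2+\dots+(d+1))n=\binom{d+2}2n$.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $(R,\m,k)$ be an excellent local ring of characteristic $p$. Let $S\ne0$
be an unmixed homomorphic image of $R$ of dimension $d$, for example
$S=R^{eq}$. Suppose that
\[
p^e\ge(d+1)^{4(d+1)}\mult(S).
\]
If the complex of $S$-modules $F^e(G_\dt)\otimes_RS$ is phantom at the $i$th
spot for some $i>0$, then $R$ is regular.
\end{thm}

\begin{proof}
Suppose first that $d=0$. Then $q\ge\length(S)$, so $\m^qS=0$ and
$F^e(G_\dt)\otimes S$ has zero differential. A basis element is not in the
tight closure of zero. Hence $G_i=0$, and $R$ is regular.

Now let $d\ge1$. By Remark~\ref{reduce} we may assume Setup~\ref{setup}. Put
\[
t=\frac q{d^2(d+1)},\qquad N=d\cdot d!\,\bigl(d^2(d+1)\bigr)^d\,r,\qquad
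n=d\bigl(r+d(N-1)\bigr).
\]
Since $d\cdot d!\le d^d$, we have $r\le N\le(d+1)^{4d}r$, and so
$n\le d(d+1)N$. Hence
\begin{equation}\label{numerics}
\tbinom{d+2}2n\le(d+1)^4N\le q .
\end{equation}

\emph{Step 1. There are $w_1,\dots,w_d\in\Delta$ such that
$\tau_l(w_j)\in D$ for all $j,l$, and $\Delta^n\inc(\w^N)Z$.}

Let $Z_0\inc Z$ be the image of $S\otimes_AD$. Each $\tau_l$ maps $Z_0$ onto
$D$. Let $V$ be the $k$-span of the elements $y\otimes1-1\otimes\sigma(y)$,
where $y$ runs through a finite generating set of $\m S$. These $y$ generate
$S$ as an $A$-algebra. So $V$ generates $\Delta$ as an ideal of $Z$, and
$\Delta\cap Z_0$ as an ideal of $Z_0$.

Let $\fa_l=\tau_l(V)D$, a proper ideal of $D$. Since $\dim D=d$ and $k$ is
infinite, for general $w_1,\dots,w_d\in V$ the elements
$\tau_l(w_1),\dots,\tau_l(w_d)$ generate a reduction of $\fa_l$ for every $l$.
Let $Y$ be the blowup of the product of the nonzero $\fa_l$. Let $E$ be the
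ring of an affine open subset of $Y$. Each $\fa_lE$ is zero or invertible, so
it is generated by the $\tau_l(w_j)$.

In the ring $Z_0\otimes_DE$, let $J$ be the ideal generated by $\w$, and let
$\delta_l$ be the ideal generated by $\Delta_l\cap Z_0$. The quotient by
$\delta_l$ is $E$, and in it both $\delta_1$ and $J$ have image $\fa_lE$. As
$J\inc\delta_1$, this gives $\delta_1\inc J+(\delta_1\cap\delta_l)$.
Multiplying these $r$ containments and using \eqref{sheets}, we get
$\delta_1^r\inc J\delta_1^{r-1}$. Hence
\[
\delta_1^{\,r+d(N-1)}\inc J^{d(N-1)+1}\inc(\w^N).
\]
Apply Lemma~\ref{BS} with $T=Z_0/(\w^N)$ and
$\fa=(\Delta\cap Z_0)^{r+d(N-1)}T$, and then map $T\otimes_DB$ to
$Z/(\w^N)Z$. This gives $\Delta^n\inc(\w^N)Z$.

\emph{Step 2. There are $b\in B$ and a valuation $v$ on $B$ with
$v(b)<t\,v(\x)$, and a map of complexes of $Z$-modules}
\[
\mu\colon K(\w^N;Z)\to K(\x^q;Z)\qquad\text{with}\qquad\sigma(\mu(1))=b^d .
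\]

Put $g_j=\prod_{l=1}^r(X-\tau_l(w_j))\in D[X]$. Then $g_j(0)=0$ because
$\tau_1(w_j)=0$, and $g_j(w_j)=0$ by \eqref{sheets}. Take $b$, $h_j$ and $v$
as in Lemma~\ref{count}, and let $u_j=h_j(w_j)\in Z$. Then $\sigma(u_j)=b$ and
$u_jw_j^N\in(\x^q)Z$. So there is a chain map $K(w_j^N;Z)\to K(\x^q;Z)$ that
sends $1$ to $u_j$. Let $\mu$ be the tensor product of these $d$ maps,
followed by multiplication in the Koszul algebra $K(\x^q;Z)$.

\emph{Step 3. The image of $\sigma_*\colon H_i(C_\dt\otimes Z)\to
H_i(C_\dt\otimes B)$ contains $b^dH_i(C_\dt\otimes B)$.}

By Step 1, $\Delta^n$ kills the homology of $K(\w^N;Z)$. In view of
\eqref{numerics}, Lemma~\ref{tower} applies to the natural map
$Z\to K(\w^N;Z)$. Compose the resulting factorization with $F^e_*\mu$ and
restrict scalars to $R$. We obtain a morphism
\[
\rho\colon B\to F^e_*K(\x^q;Z)
\]
in the derived category of $R$, which on $H_0$ sends $\beta$ to
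$\mu(1)\beta^q$.

Let $\psi\colon B\to F^e_*B$ be the $R$-linear map $\beta\mapsto b^d\beta^q$.
Consider the two composites
\[
B\xrightarrow{\ \rho\ }F^e_*K(\x^q;Z)\xrightarrow{\ \sigma\ }F^e_*K(\x^q;B),
\qquad
B\xrightarrow{\ \psi\ }F^e_*B\longrightarrow F^e_*K(\x^q;B).
\]
They agree on $H_0$. Their source and target have homology only in degree
zero, so they agree in the derived category.

Let $K$ be the Koszul complex over $R$ on liftings of $x_1,\dots,x_d$. Then
$F^e_*K(\x^q;M)=K\otimes_RF^e_*M$, naturally in the $Z$-module $M$. The
complex $k\otimes_RK$ has zero differential, so the inclusion
$k\to k\otimes_RK$ has a retraction. Apply $k\Lotimes_R-$ to the two
composites and follow by this retraction. We see that $\Tor_i^R(k,\psi)$
factors through
\[
\Tor_i^R(k,F^e_*Z)\to\Tor_i^R(k,F^e_*B),
\]
which is the map $\sigma_*$. Since $f^e$ is bijective on $B$, the image of
$\Tor_i^R(k,\psi)$ is $b^dH_i(C_\dt\otimes B)$. This proves Step 3.

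To finish, take $c$ as in Proposition~\ref{order}(1). By Step 3,
$b^d\cdot(c^{1/p^\infty})$ annihilates $H_i(C_\dt\otimes B)$. If $R$ were not
regular, Proposition~\ref{order}(2) would give
$d\,v(b)\ge q\,v(\x)/(d(d+1))$, that is, $v(b)\ge t\,v(\x)$. This contradicts
Step 2.
\end{proof}

A stably phantom complex satisfies the hypothesis for every large $e$, so
Theorem~\ref{main} contains \cite[Theorem 3.1]{AL}. It strengthens the
criterion of \cite{AL} involving $R^+$ in the same way.

\begin{cor}\label{plus}
Let $R$ be an excellent local domain of dimension $d$, and let
$q\ge(d+1)^{4(d+1)}\mult(R)$. If the natural map
$\Tor_i^R(k,R^{1/q})\to\Tor_i^R(k,R^+)$ is zero for some $i>0$, then $R$ is
regular.
\end{cor}

\begin{proof}
Taking $q$th powers, we see that the $i$-cycles of $F^e(G_\dt)$ become
boundaries over $R^+$. They therefore become boundaries over a module-finite
extension domain $R'$ of $R$. Choose an $R$-linear map $R'\to R$ that sends
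$1$ to an element $c\ne0$. Applying it to the $q'$th powers of the boundary
relations gives \eqref{phantom}. Now use Theorem~\ref{main} with $S=R$.
\end{proof}

\section{The sharp bound}

\begin{thm}\label{sharp}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $R$ is the localization of a standard graded Cohen--Macaulay
algebra over a field at its homogeneous maximal ideal;
\item[(b)] $\widehat R$ is the quotient of a regular local ring by a principal
ideal;
\item[(c)] $\dim R\le1$.
\end{enumerate}
Let $p^e\ge\mult(R)$. If $F^e(G_\dt)\otimes_RR^{eq}$ is phantom at the $i$th
spot for some $i>0$, then $R$ is regular.
\end{thm}

When $\dim R=0$ this is Theorem~\ref{main}. In each of the three proofs below
we assume that $d=\dim R\ge1$ and that $R$ is not regular, and we derive a
contradiction. Write $r=\mult(R)$ and $C_\dt=F^e(G_\dt)$. Note that $R^{eq}$
is Cohen--Macaulay in all three cases, and equals $R$ in the first two.

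\begin{proof}[Proof in case \textup{(a)}]
We may assume that $k$ is algebraically closed. In this proof $R$ denotes the
graded ring itself, and $G_\dt$ the graded resolution. We grade $C_\dt$ by
multiplying the degrees of the basis elements of $G_\dt$ by $q$. For a graded
module $M$, let $\tp M$ be the supremum of the degrees in which $M$ is
nonzero.

Let $\x$ be a linear system of parameters. Then $R$ is free of rank $r\ge2$
over $A=k[\x]$. Let $L$ be the algebraic closure of
$k(x_2/x_1,\dots,x_d/x_1)$. Then
$R\otimes_AL[x_1^{\pm1}]=\Lambda[x_1^{\pm1}]$, where the degree zero part
$\Lambda$ is an $r$-dimensional $L$-algebra. A composition series of $\Lambda$
gives graded $A$-algebra maps $\tau_1,\dots,\tau_r\colon R\to L[x_1^{\pm1}]$.
Their images generate a standard graded domain $D$, module-finite over $A$.
Put $Z=R\otimes_AD$ and $\Delta_l=\ker(\tau_l\colon Z\to D)$. As before,
$\Delta_1\cdots\Delta_r=0$. Moreover $Z$ and the $\Delta_l$ are free
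$D$-modules.

\emph{Step 1. A flat module in which the phantom cycles bound.}

The Frobenius powers of $G_\dt$ have homology supported at the homogeneous
maximal ideal, so \eqref{phantom} holds for $C_\dt$ over the graded ring. The
multiplier has a nonzero multiple in $A$. Since the cycles are generated by
homogeneous ones, we may replace that multiple by a nonzero homogeneous
component $c\in A$. Replacing $c$ by a further homogeneous multiple, we may
also assume that $cD$ lies in a free $A$-submodule $\Phi$ of $D$. Put
\[
W=\bigcup_{q'}c^{1/q'}D^{1/q'} .
\]
This is a nonzero ideal of the perfect closure $D^\infty$ of $D$. It is graded
by the nonnegative rationals, and $f^e$ is bijective on it. The containments
\[
c^{1/q'}D^{1/q'}\inc c^{1/pq'}\Phi^{1/pq'}\inc c^{1/pq'}D^{1/pq'}
\]
show that $W$ is an increasing union of free $A$-modules, so it is flat over
$A$. Also $\tp D/(\x^{q'})\le d(q'-1)+\tp D/(\x)$, which implies that
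$\tp W/(\x)W<\infty$.

Let $W_l$ be $W$ regarded as an $R$-module through $\tau_l$. We have
\begin{equation}\label{dies}
\zeta\otimes\omega\text{ is a boundary in }C_\dt\otimes_RW_l
\text{ for every cycle }\zeta\in C_i\text{ and every }\omega\in W .
\end{equation}
Indeed, for large $q'$ we have $\omega\in c^{1/q'}W$, and
$c^{1/q'}\tau_l(\zeta)$ is a boundary over $D^\infty$.

\emph{Step 2. The numbers $\theta_j=\max_l\tp H_j(C_\dt\otimes_RW_l)$ are
finite, and $\theta_{j+1}\ge\theta_j+q$ for all $j\ge0$.}

The map $f^e$ identifies $\Tor_j^R(k,W_l)$ with $H_j(C_\dt\otimes W_l)$,
multiplying degrees by $q$. The module
$\Tor_j^R(k,W_l)=\Tor_j^{R/(\x)}(k,W_l/(\x)W_l)$ is bounded above in degree.
Nakayama's lemma holds for graded $R$-modules that are bounded below. So
$\Tor_0^R(k,W_l)\neq0$, and $W_l$ has a minimal graded free resolution
$P_\dt$.

Suppose that a basis element of $P_j$ has degree greater than
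$\tp\Tor_{j+1}^R(k,W_l)-1$. Then it does not occur in the image of any basis
element of $P_{j+1}$. It therefore generates a free direct summand of the
$j$th syzygy of $W_l$. It suffices to show that there is no such summand.

If $j\ge1$, the $j$th syzygy modulo $\x$ embeds in $\m(P_{j-1}/(\x)P_{j-1})$,
because $\x$ is regular on $W_l$. So it is killed by the socle of $R/(\x)$,
and has no free summand. If $R$ were a direct summand of $W_l$ itself, then
\eqref{dies} would give $\Tor_i^R(k,F^e_*R)=0$. The maximal Cohen--Macaulay
module $F^e_*R$ would then have finite projective dimension, and so be free.
Since $q\ge r\ge2$, Kunz's theorem \cite{Ku} would make $R$ regular.

\emph{Step 3. Comparison of degrees.}

Renumber the $\tau_l$ so that $\theta_i=\tp H_i(C_\dt\otimes W_1)$. For a left
complex $M$ of graded $Z$-modules that are free over $D$, put
\[
\mathcal H_j(M)=H_j(C_\dt\otimes_RM\otimes_DW).
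\]
These functors respect quasi-isomorphisms and turn short exact sequences into
long exact sequences. By flatness $\mathcal H_i(Z)=H_i(C_\dt)\otimes_AW$. So
\eqref{dies} says that $\mathcal H_i(Z)\to\mathcal H_i(Z/\Delta_1)$ is zero.
We obtain a graded injection
\begin{equation}\label{inject}
H_i(C_\dt\otimes W_1)\hookrightarrow\mathcal H_{i-1}(\Delta_1).
\end{equation}

Let $Q^l_\dt$ be the minimal graded $Z$-free resolution of $\Delta_l$. Then
$Q^l_\dt\otimes_Dk$ is the minimal resolution of the maximal ideal of
$R/(\x)$. That ring has length $r$, so it vanishes in degrees above $r-1$. By
induction on $a$, the module $Q^l_a$ is generated in degrees at most
$1+a(r-1)$.

Put $M^j=Q^1_\dt\otimes_Z\dots\otimes_ZQ^j_\dt$. Since $M^{j+1}$ is
quasi-isomorphic to $\Delta_{j+1}M^j$, for $1\le j\le r-1$ there is an exact
sequence
\[
\mathcal H_{i-1}(M^{j+1})\to\mathcal H_{i-1}(M^j)\to
\mathcal H_{i-1}(M^j/\Delta_{j+1}M^j).
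\]
The $a$th term of $M^j/\Delta_{j+1}M^j$ is a free $Z/\Delta_{j+1}$-module
generated in degrees at most $j+a(r-1)\le(a+1)(r-1)$. Filtering by $a$, and
using Step 2 and the inequality $q\ge r$, we get
\begin{align*}
\tp\mathcal H_{i-1}(M^j/\Delta_{j+1}M^j)
&\le\max_{0\le a\le i-1}\bigl(\theta_{i-1-a}+(a+1)(r-1)\bigr)\\
&\le\max_{0\le a\le i-1}\bigl(\theta_i-(a+1)(q-r+1)\bigr)\le\theta_i-1 .
\end{align*}
Hence the map $\mathcal H_{i-1}(M^r)\to\mathcal H_{i-1}(M^1)=
\mathcal H_{i-1}(\Delta_1)$ is surjective in degrees greater than
$\theta_i-1$. But the chain map $M^r\to\Delta_1$ has image
$\Delta_1\cdots\Delta_r=0$. So $\tp\mathcal H_{i-1}(\Delta_1)\le\theta_i-1$,
which contradicts \eqref{inject}.
\end{proof}

\begin{proof}[Proof in case \textup{(b)}]
Assume Setup~\ref{setup} with $S=R$. The minimal reduction $\x$ is part of a
minimal generating set of $\m$. So $R=A[y]$ for some $y\in\m$, and $r\ge2$.
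Put $w=y\otimes1-1\otimes\sigma(y)$ and $g=\prod_{l=2}^r(X-\tau_l(w))$. Then
$Z=B[w]\cong B[X]/(Xg)$, and $h\mapsto wh(w)$ is an isomorphism
$B[X]/(g)\cong\Delta$. For each $j\ge0$ there is therefore a $Z$-linear map
\[
\phi_j\colon\Delta\to F^e_*\Delta,\qquad wh(w)\mapsto w^{j+1}h(w)^q .
\]
Modulo the maximal ideal of $B$, the polynomial $g$ is $X^{r-1}$. Since
$q\ge r$, there are $b_0,\dots,b_{r-2}$ in the maximal ideal of $B$ with
$X^{q-1}\equiv\sum_jb_j^qX^j\pmod g$. This says that
$f^e(u)=\sum_j\phi_j(b_ju)$ for all $u\in\Delta$.

Let $H=\Tor_i^R(k,B)$ and $\fb=(b_0,\dots,b_{r-2})B$. Frobenius maps the
sequence $0\to\Delta\to Z\to B\to0$ to its image under $F^e_*$. So the
composite
\[
H\xrightarrow[\cong]{\ f^e\ }\Tor_i^R(k,F^e_*B)\longrightarrow
\Tor_{i-1}^R(k,F^e_*\Delta)
\]
equals $\sum_j(\phi_j)_*\circ\delta\circ b_j$, where
$\delta\colon H\to\Tor_{i-1}^R(k,\Delta)$ is the $B$-linear connecting map.
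The composite therefore vanishes on $(0:_H\fb)$. In other words, $f^e$ carries
$(0:_H\fb)$ into the image of $\sigma_*$.

By Proposition~\ref{order}(1), an ideal $\fc=(c^{1/p^\infty})$ kills
$(0:_H\fb)$. As $\fc^2=\fc$, induction on $a$ shows that $\fc$ kills
$(0:_H\fb^a)$ for all $a$. A power of $\fb$ lies in $(\x)B$, which kills $H$.
So $\fc$ kills $H$, and hence also $H_i(C_\dt\otimes B)$. This contradicts
Proposition~\ref{order}(2), applied with $\gamma=1$ and with $v$ an extension
of the order valuation of $A$.
\end{proof}

\begin{proof}[Proof in case \textup{(c)}]
Assume Setup~\ref{setup} with $S=R^{eq}$ and $d=1$. Since $S$ is free of rank
$r$ over a discrete valuation ring, $\m^rS$ has at most $r$ generators. By the
Eakin--Sathaye theorem \cite[Theorem 8.6.8]{SH}, it follows that
$\m^rS=x\m^{r-1}S$ for some $x\in\m$. The ring $S_1=S[\m/x]\inc S[1/x]$ then
satisfies $x^{r-1}S_1\inc S$.

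The differential of $G_\dt\otimes S_1$ has the form $x\partial'$. A
null-homotopy for multiplication by $x$ on $G_\dt$ is a contracting homotopy
for $\partial'$. Hence $\ker\partial'_i$ is a direct summand of
$G_i\otimes S_1$, and its rank is the coefficient of $t^i$ in
$(1+t)^{-1}\sum_j(\operatorname{rank}G_j)t^j$. By the structure theorem
recalled before Lemma~\ref{ghost}, this series is coefficientwise at least
$(1+t)/(1-t^2)$. So the rank is positive.

Let $V$ be the normalization of $S$ modulo a minimal prime. It is a discrete
valuation ring and an $S_1$-algebra. Some $\zeta\in\ker\partial'_i$ has an
entry that is a unit in $V$. Now $x^{r-1}\zeta^{[q]}$ is a cycle of
$C_\dt\otimes S$. The boundaries have entries in $\m^qS$, so the elements of
their tight closure have entries that map into $\m^qV=x^qV$. Thus
$x^{r-1}\in x^qV$, contrary to $q\ge r$.
\end{proof}

We close with the examples mentioned in the introduction. Fix $q=p^e>1$, and
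let $k$ be algebraically closed. The first example shows that $\mult(R)$
cannot be replaced by $\mult(R)-1$ in any case of Theorem~\ref{sharp}.

\begin{ex}\label{oddspots}
Let $d\ge0$, let $(Q,\n)=k[[y_0,\dots,y_d]]$, and let $R=Q/(g)$, where
\[
g=y_0^{q+1}\qquad\text{or}\qquad g=y_0^{q+1}+y_1^m+\dots+y_d^m ,
\]
with $m>dq(q+1)$ prime to $p$. Both rings have multiplicity $q+1$. The first
is the completion of a standard graded ring, and the second has an isolated
singularity. We claim that $F^e(G_\dt)$ is phantom at every odd spot.

We have $g\in\n^{[q]}$. Also $g^{q'-1}\in\n^{[qq']}$ for $q'\gg0$. Indeed, a
monomial of $g^{q'-1}$ outside $\n^{[qq']}$ would give
$q'-1<q'\bigl(\frac q{q+1}+\frac{dq}m\bigr)$, and the factor in parentheses is
less than one.

The Koszul complex $K=K(y_0^q,\dots,y_d^q;R)$ computes
$\Tor^Q(Q/\n^{[q]},R)$. So its homology lies in degrees $0$ and $1$, and
$H_1(K)=(g)/g\n^{[q]}$. Let $\eta\in K_1$ be a cycle representing $g$. By Tate
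\cite{Ta}, $G_\dt$ is obtained from the Koszul complex on $y_0,\dots,y_d$ by
adjoining a divided power variable $U$ of degree two that kills the class of
$g$. Hence $F^e(G_\dt)=K\langle U\rangle$, where $\partial U$ now represents
$g^q$. Since $g^q\in g\n^{[q]}$, we have $\partial U=\partial\kappa$ for some
$\kappa\in K_2$.

Put $U'=U-\kappa$. Then $F^e(G_\dt)=K\langle U'\rangle$ with $\partial U'=0$,
so the odd homology is generated by the cycles $\eta\,U'^{(a)}$. For $q'\gg0$
the cycle $\eta^{[q']}$ is a boundary, because it represents
$g^{q'}\in g\n^{[qq']}$. The structure constants of the Tate algebra are
integers, so $\zeta\mapsto\zeta^{[q']}$ is multiplicative. Thus
$(\eta\,U'^{(a)})^{[q']}$ is a boundary as well, which proves the claim.
\end{ex}

The second example shows that a lower bound on $q$ is needed at every spot,
even if all spots are used at once.

\begin{ex}\label{allspots}
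Let $n=q+1$, choose nonzero $a_1,\dots,a_n\in k$ with $a_1\cdots a_n\ne1$, and
put
\[
R=k[y_1,\dots,y_n]/(y_j^2-a_jy_jy_{j+1}:1\le j\le n),
\]
with indices taken modulo $n$. If one coordinate of a common zero of these
quadrics is nonzero, then all are, and $a_1\cdots a_n=1$. So $R$ is an
Artinian complete intersection, and it is not regular. We claim that
$F^e(G_\dt)$ is phantom at every spot $i>0$.

If a squarefree monomial $u$ is divisible by $y_j$, then
$y_ju=a_jy_{j+1}u$. Repeating this move shows that the squarefree monomials of
degree $q$ span $R_q$. They form a basis, since $\dim_kR_q=\binom nq$. The
same move shows that $y_j^q$ is a nonzero multiple of
$y_jy_{j+1}\cdots y_{j+q-1}$. Hence $y_1^q,\dots,y_n^q$ are linearly
independent.

By \cite{Ta} the resolution $G_\dt$ is linear, say $\partial_i=\sum_jy_jE_j$
with matrices $E_j$ over $k$. Let $\zeta$ be an $i$-cycle of $F^e(G_\dt)$, and
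write its constant term as $\xi^{[q]}$. Then $\sum_jy_j^q(E_j\xi)^{[q]}=0$, so
$E_j\xi=0$ for all $j$. Thus $\xi$ is a cycle of $G_\dt$ with entries in $k$.
As $i>0$ and $G_\dt$ is a minimal resolution, $\xi=0$. So $\zeta$ has entries
in $\m$, and $\zeta^{[q']}=0$ for $q'\gg0$.
\end{ex}

\begin{rmk}
We do not know whether the factor $(d+1)^{4(d+1)}$ in Theorem~\ref{main} can
always be replaced by $1$, or even by a constant independent of $d$. We have
not tried to optimize the factor that our proof gives.
\end{rmk}

\end{document}
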